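\documentclass{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lp}{\lambda_{\mathrm{P}}}
\newcommand{\ls}{\lambda_{\mathrm{LS}}}
\newcommand{\kls}{C_{\mathrm{KLS}}}
\newcommand{\one}{\mathbf{1}}
\newcommand*\de{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
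\numberwithin{equation}{section}

\title{Kalman-Langevin dynamics: exponential convergence without a condition number and uniformly in the number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalman-Langevin dynamics is Langevin dynamics preconditioned by the covariance of its own law. We show that for every convex potential it obeys the same entropy decay bound as Langevin dynamics preconditioned by the covariance of the target, up to a factor $e$ and a delay of at most an absolute constant times the initial relative entropy. The delay involves neither the dimension nor a condition number, and its order is optimal. The proof rests on a self-normalized Poincar\'e inequality, which we deduce from the Kannan-Lov\'asz-Simonovits theorem. We then show that the particle approximation has the exponents of its mean-field limit, up to a factor $1-\varepsilon$, once the number of particles exceeds a constant multiple of the dimension. In particular, its spectral gap is bounded below by an absolute constant for all convex potentials. The results extend to non-convex potentials, including Lipschitz perturbations of a quadratic.
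\end{abstract}

\section{Introduction}

Many computations in Bayesian inference and molecular simulation come down to drawing samples from a Gibbs measure
\begin{align}
\pi(\de x)=\frac1Z e^{-U(x)}\de x,\qquad U:\R^d\to\R .
\end{align}
The overdamped Langevin diffusion does this slowly when $\pi$ is anisotropic. Preconditioning by the covariance of $\pi$ would remove the anisotropy, but that matrix is unknown. The Kalman-Langevin dynamics, derived from ensemble Kalman methods in \cite{GIHLS20}, uses the covariance of the current law instead:
\begin{align}\label{eq:mf}
\de X(t)=-\Sigma_t\nabla U(X(t))\de t+\sqrt{2\Sigma_t}\de W(t),\qquad \Sigma_t=\Sigma(\mu_t),\quad \mu_t=\mathrm{Law}(X(t)).
\end{align}
An inverse temperature can be absorbed into $U$ by rescaling time. The difficulty with \eqref{eq:mf} is that the process barely moves in a direction in which $\Sigma_t$ is small.

For quadratic $U$, convergence to $\pi$ is well understood \cite{GIHLS20,CV21,BEHMS23}. Ringh and Sharma \cite[Theorem~2.1]{RS25} went beyond this case. They proved that the relative entropy $H_t=\h(\mu_t\,|\,\pi)$ is at most $c_1e^{-c_2t}$ when $U$ is a Lipschitz perturbation of a quadratic, with a rate $c_2$ that depends on the initial covariance. Ekren and Feng \cite{EF26} obtained decay of entropy and Fisher information for smooth, strongly convex $U$.

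The strongest entropy bound known to us is due to Tan and Chen \cite[Theorem~1.2]{TC26b}, who assume that $\nabla U$ is Lipschitz. Let $\ls$ and $\lp$ be the log-Sobolev and Poincar\'e constants of $\pi$ in coordinates where its covariance is the identity. They show that $H_t$ decays at rate $2(1-\varepsilon)\ls$ after a warm-up time of at most
\begin{align}\label{eq:TC}
\Big(H_0+\kappa\ln\frac{8H_0}{\ls}\Big)_+ +\frac1{\ls}\ln\frac{2e}{\varepsilon}.
\end{align}
The condition number $\kappa$ is the smallest ratio, over linear changes of variables, of the Lipschitz constant of $\nabla U$ to the log-Sobolev constant. They prove a similar result for the $\chi^2$ divergence, and report that the dependence on $\kappa$ cannot be avoided in general. Convexity gives no control of $\kappa$. For $U(x)=x^2/2+n(|x|-1)_+^2$ on $\R$ it grows linearly in $n$ while $\ls$ stays bounded below, and for $U(x)=x^4$ it is infinite.

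In practice \eqref{eq:mf} is replaced by $N$ interacting particles, and a drift correction \cite{NR19,GINR20} makes $\pi^{\otimes N}$ invariant. The corrected system was shown to be ergodic in \cite{GINR20}. Geometric ergodicity and a spectral gap for each fixed $N\ge d+2$ were proved in \cite{TC26a}, for potentials with bounded Hessian that are strongly convex outside a ball. That proof uses a Lyapunov function and does not quantify the gap in terms of $N$ and $d$. Mean-field rates can also be transferred to particles by propagation of chaos \cite{DL21,Vae24,TC26b}, at the price of an additive error that does not vanish as $t\to\infty$.

Our contributions are as follows.
\begin{itemize}
\item[(i)] We remove the condition number for log-concave targets. There is an absolute constant $C$ such that, for every convex $U$ in every dimension,
\[
H_t\le e\,H_0\,e^{-2\ls(t-CH_0)} .
\]
Even if $\ls=0$, we have $H_t\le\varepsilon$ after a time of order $\ln(1+\chi^2(\mu_0\,|\,\pi))+\ln(1/\varepsilon)$, again with an absolute constant. Both bounds have the optimal order. With a constant depending on the target, they hold for all the potentials of \cite[Theorem~2.1]{RS25} and \cite[Theorem~1.2]{TC26b}.

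\item[(ii)] We prove that the Poincar\'e inequality of a log-concave measure $\pi$ holds with an absolute constant when the gradient of $f$ is measured with the covariance of $f^2\pi$, however small that covariance is. This strengthens the recently proved Kannan-Lov\'asz-Simonovits (KLS) conjecture \cite{BKL26,BK26}, which we use as an input.

\item[(iii)] We prove exponential convergence for finite ensembles, with no additive error and uniformly in $N$. If $N\ge C_\varepsilon d$, the spectral gap is at least $(1-\varepsilon)\lp$ and the entropy per particle decays at rate $2(1-\varepsilon)\ls$. For convex $U$ the constant $C_\varepsilon$ depends only on $\varepsilon$, so $O(d)$ particles give a spectral gap of order one for every such target. To our knowledge this is the first bound on the gap that is uniform in $N$ for non-Gaussian targets.
\end{itemize}
Our constants are large and have not been optimized. When $\kappa$ is moderate, or $U$ is smooth and non-convex, the explicit time \eqref{eq:TC} can be smaller than our delay. We do not treat time discretization.

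Section~\ref{sec:mf} contains (i) and (ii), and Section~\ref{sec:part} contains (iii).

\paragraph{Notation}
The set of probability measures with finite second moment is $\mathcal P_2(\R^d)$, and $\M(\nu)$, $\Sigma(\nu)$ are the mean and covariance of $\nu$. If $\nu=h\pi$, then $\h(\nu\,|\,\pi)=\int h\ln h\de\pi$ and $\chi^2(\nu\,|\,\pi)=\int(h-1)^2\de\pi$. Both are $+\infty$ if $\nu\not\ll\pi$. We put $\|\nu-\pi\|_{\mathrm{TV}}=\sup_A|\nu(A)-\pi(A)|$, $\pi(f)=\int f\de\pi$ and $\Ent_\pi(g)=\pi(g\ln g)-\pi(g)\ln\pi(g)$. The order on symmetric matrices is written $\preceq$. The space $H^1(\pi)$ consists of the $f\in L^2(\pi)$ with weak gradient in $L^2(\pi)$; it contains $C_c^\infty(\R^d)$ as a dense subspace. For $S\succeq0$ we write
\[
\cE_S(f)=\int\la\nabla f,S\nabla f\ra\de\pi .
\]

\section{Exponential convergence of the mean-field dynamics}\label{sec:mf}

In this section we bound the time that \eqref{eq:mf} loses by not knowing the covariance of $\pi$. We do not bound $\Sigma_t$ from below at each time. We show that whenever $\Sigma_t$ is too small, entropy is dissipated at a rate bounded away from zero. This idea appears in \cite{TC26b}, where the meaning of ``too small'' depends on the Lipschitz constant of $\nabla U$.

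Throughout, $U$ is locally Lipschitz, $\nabla U$ is a locally bounded Borel version of its gradient, and $\pi\in\mathcal P_2(\R^d)$. All the dynamics in this paper commute in law with invertible affine maps, and these maps preserve the divergences above. We therefore choose coordinates in which
\[
\M(\pi)=0,\qquad \Sigma(\pi)=I_d .
\]
In these coordinates, $\lp$ and $\ls$ are the largest constants such that
\[
\lp\Var_\pi(f)\le\pi(|\nabla f|^2),\qquad \ls\Ent_\pi(f^2)\le2\pi(|\nabla f|^2),\qquad f\in H^1(\pi).
\]
They satisfy $0\le\ls\le\lp\le1$, and both inequalities hold for $\pi^{\otimes N}$ with the same constants \cite{BGL14}.

\begin{assumption}\label{ass}
In the above coordinates $U=U_0+V$, and one of the following holds for some $L\ge0$:
\begin{itemize}
\item[(a)] $U_0$ is convex and $\sup V-\inf V\le L$;
\item[(b)] $\nabla U_0$ and $V$ are $L$-Lipschitz, and $\lp>0$.
\end{itemize}
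\end{assumption}

We call a positive constant \emph{structural} if it depends only on $L$ in case (a), and only on $L$ and $\lp$ in case (b). For convex $U$ we may take $L=0$, so structural constants are then absolute.

\begin{remark}
The potentials of \cite[Theorem~2.1]{RS25} satisfy (b) with $U_0$ quadratic, and they have $\ls>0$ \cite{AS94}. Those of \cite[Theorems~1.2 and~1.3]{TC26b} satisfy (b) with $V=0$.
\end{remark}

In case (a), and only there, we use four known results.
\begin{itemize}
\item[(F1)] \emph{The KLS theorem} (\cite[Theorem~1.1]{BKL26}, \cite{BK26} and the references there). There is an absolute constant $\kls$ such that every probability measure $\nu$ with a log-concave density satisfies $\Var_\nu(f)\le\kls\,\lambda_{\max}(\Sigma(\nu))\,\nu(|\nabla f|^2)$ for $f\in H^1(\nu)$.
\item[(F2)] \emph{The Carbery-Wright inequality} \cite[Theorem~8]{CW01}. There is an absolute constant $C_{\mathrm{CW}}\ge1$ such that $\nu(Q\le u)\le C_{\mathrm{CW}}\sqrt{u/\nu(Q)}$ for every such $\nu$, every $u>0$ and every non-zero quadratic form $Q\ge0$.
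\item[(F3)] \emph{Wang's Harnack inequality} (\cite{Wan97}, \cite[Theorem~5.6.1]{BGL14}). Let $U_0$ be smooth and convex, and let $\mathsf T_t$ be the Markov semigroup generated by $\Delta-\nabla U_0\cdot\nabla$. Then $(\mathsf T_tg(y))^2\le\mathsf T_t(g^2)(z)\,e^{|y-z|^2/(2t)}$ for bounded measurable $g\ge0$, $t>0$ and $y,z\in\R^d$.
\item[(F4)] \emph{Azagra's theorem} \cite{Aza13}. Every convex function $\R^d\to\R$ is a uniform limit of smooth convex functions.
\end{itemize}
By (F4), in case (a) we may and do take $U_0$ smooth, with $L+1$ in place of $L$. The probability measure $\pi_0\propto e^{-U_0}$ then satisfies
\begin{align}\label{eq:compare}
\Lambda^{-1}\pi_0\le\pi\le\Lambda\pi_0,\qquad\Lambda=e^{L+1}.
\end{align}
Hence $\Sigma(\pi_0)\preceq\Lambda I_d$, and (F1) gives $\lp\ge1/(\Lambda^3\kls)$. So $\lp$ has a structural lower bound in both cases.

By a solution of \eqref{eq:mf} we mean a weak solution whose covariance is finite and continuous in time. We write $H_t=\h(\mu_t\,|\,\pi)$ and $\chi_t^2=\chi^2(\mu_t\,|\,\pi)$, and recall that $H_t\le\ln(1+\chi_t^2)$. A unique solution exists if $\chi_0^2<\infty$ (Lemma~\ref{lem:diss}), and also if $\mu_0\in\mathcal P_2(\R^d)$, $H_0<\infty$ and $\nabla U$ is Lipschitz \cite[Theorem~1.1]{TC26b}. Our first main result is the following.

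\begin{theorem}\label{thm:mf}
Let Assumption~\ref{ass} hold. There is a structural constant $C$, absolute if $U$ is convex, such that every solution of \eqref{eq:mf} with $H_0<\infty$ satisfies, for all $t>0$,
\begin{align}
H_t&\le e\,H_0\exp\big(-2\ls(t-CH_0)\big),\label{eq:mfH}\\
\|\mu_t-\pi\|_{\mathrm{TV}}^2&\le CH_0/t.\label{eq:mfTV}
\end{align}
If $\chi_0^2<\infty$, then also
\begin{align}\label{eq:mfchi}
\chi_t^2\le\chi_0^2\exp\Big(-2\lp\big(t-C-C\ln(1+\chi_0^2)\big)\Big).
\end{align}
\end{theorem}

\begin{corollary}\label{cor:mix}
There is an absolute constant $C$ such that, for every $d$, every convex $U$ and every $\varepsilon\in(0,1/2]$,
\[
H_t\le\chi_t^2\le\varepsilon\qquad\text{whenever}\qquad t\ge C\Big(\ln(1+\chi_0^2)+\ln\frac1\varepsilon\Big).
\]
\end{corollary}
\begin{proof}
Combine \eqref{eq:mfchi} with $\lp\ge1/\kls$.
\end{proof}

\begin{remark}[Optimality]
Let $\pi=\mathcal N(0,1)$. If $\mu_0=\mathcal N(m,1)$, then $H_t=H_0e^{-2t}$, so the exponent in \eqref{eq:mfH} is attained. If $\mu_0=\mathcal N(0,\sigma_0)$ with variance $\sigma_0<1$, then $\dot\sigma_t=2\sigma_t(1-\sigma_t)$ and $\dot H_t=-(1-\sigma_t)^2\ge-1$. Here both $H_0$ and $\ln(1+\chi_0^2)$ equal $\frac12\ln(1/\sigma_0)+O(1)$. So the delay must be linear in $H_0$, and both terms in Corollary~\ref{cor:mix} are needed.
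\end{remark}

Theorem~\ref{thm:mf} follows from a Poincar\'e inequality in which the metric depends on the test function.

\begin{theorem}\label{thm:self}
Let Assumption~\ref{ass} hold. There is a structural constant $K$ such that, for every $f\in H^1(\pi)$ with $f^2\pi\in\mathcal P_2(\R^d)$,
\begin{align}\label{eq:self}
\Var_\pi(f)\le K\int\la\nabla f,\Sigma(f^2\pi)\nabla f\ra\de\pi .
\end{align}
\end{theorem}

\begin{remark}
Linearizing \eqref{eq:self} at $f=1$ gives $\lp\ge1/K$. An absolute constant $K$ for convex potentials therefore implies the KLS theorem. All constants in this paper depend at most polynomially on $\kls$. With the earlier bound $\kls=O(\ln(d+1))$ of \cite{Kla23} in place of (F1), the same proofs lose only powers of $\ln(d+1)$.
\end{remark}

Theorem~\ref{thm:self} and the results of Section~\ref{sec:part} rest on the next lemma. It says that a Langevin diffusion with too small a preconditioner $S$ quickly leaves a set that carries most of the mass of every law with mean $m$ and covariance $S$.

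\begin{lemma}\label{lem:escape}
Under Assumption~\ref{ass} there are structural constants $\delta\in(0,1)$ and $K_0$ with the following property. For every $m\in\R^d$ and $S\succ0$ with $\lambda_{\min}(S)<\delta$, there is a matrix $P\succeq0$ with $\trace(PS)=1$ such that $\Omega=\{x:\la x-m,P(x-m)\ra\le32^2\}$ satisfies
\begin{align}\label{eq:escape}
\int_\Omega f^2\de\pi\le\frac1{32}\int f^2\de\pi+K_0\,\cE_S(f),\qquad f\in H^1(\pi).
\end{align}
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:escape}}

It suffices to treat $f\in C_c^\infty(\R^d)$. In case (a) we apply (F1) to an information projection \cite{Csi75} of $\pi_0$. We then use convexity to turn concentration into a functional inequality, in the spirit of \cite{Wan97,Mil09}.

\begin{proof}[Proof in case (a)]
With $\Lambda$ from \eqref{eq:compare}, set
\[
\theta=\frac1{32\Lambda^2},\quad p=\Big(\frac{\theta}{8e^3}\Big)^2,\quad s=\Big(\frac{32\,C_{\mathrm{CW}}}{p}\Big)^2,\quad \eta=\frac1{128\,\kls\,s},\quad\delta=\frac1{\Lambda s}.
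\]
In this proof we use the variable $y=S^{-1/2}(x-m)$ and keep the names $\pi$, $\pi_0$, $U_0$. Then $\cE_S(f)=\pi(|\nabla f|^2)$, and $\int yy^\top\de\pi_0\succeq\Lambda^{-1}S^{-1}$ has an eigenvalue larger than $s$. We shall find $\hat P\succeq0$ with trace one such that $\Omega=\{\la y,\hat Py\ra\le32^2\}$ satisfies
\begin{align}\label{eq:escape0}
\int_\Omega f^2\de\pi_0\le\theta\,\pi_0(f^2)+\eta^{-1}\pi_0(|\nabla f|^2).
\end{align}
By \eqref{eq:compare}, this gives the lemma with $P=S^{-1/2}\hat PS^{-1/2}$ and $K_0=\Lambda^2/\eta$.

\emph{Step 1: choice of $\hat P$.} For $A\succeq0$ let
\[
\Psi(A)=\ln\int e^{-\la y,Ay\ra}\de\pi_0+s\trace(A).
\]
Since $\Psi(A)\ge\ln\pi_0(|y|^2\le s/2)+\frac s2\trace(A)$, there is a minimizer $A$. Let $\nu\propto e^{-\la y,Ay\ra}\pi_0$ be the corresponding probability measure, which is log-concave. Differentiating $\Psi$ at $A$ in the directions $vv^\top$ and $\pm A$ gives
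\begin{align}\label{eq:kkt}
\int yy^\top\de\nu\preceq sI_d,\qquad\int\la y,Ay\ra\de\nu=s\trace(A).
\end{align}
The first relation fails for $\pi_0$, so $A\ne0$. Put $\hat P=A/\trace(A)$. The second relation and (F2) give
\begin{align}\label{eq:small}
\nu(\Omega)\le p\le1/4 .
\end{align}
Moreover, $\de\pi_0/\de\nu$ is an increasing function of $\la y,\hat Py\ra$. So there is $\omega>0$ with
\begin{align}\label{eq:omega}
\frac{\de\pi_0}{\de\nu}\le\omega\ \text{ on }\Omega,\qquad\frac{\de\pi_0}{\de\nu}\ge\omega\ \text{ on }\Omega^c .
\end{align}

\emph{Step 2: a ground state.} Suppose that \eqref{eq:escape0} fails for some $f\in C_c^\infty(\R^d)$, that is,
\[
\pi_0(|\nabla f|^2)+\eta\,\pi_0(f^2\one_{\Omega^c})<\eta(1-\theta)\,\pi_0(f^2).
\]
On a ball containing the support of $f$, the lowest Dirichlet eigenvalue $E$ of $-\Delta+\nabla U_0\cdot\nabla+\eta\one_{\Omega^c}$ is then less than $\eta(1-\theta)$. Let $g\ge0$ be the corresponding eigenfunction, extended by zero and normalized by $\pi_0(g^2)=1$. It is bounded and continuous. We have $\eta\,\pi_0(g^2\one_{\Omega^c})\le E$. Since killing can only decrease a semigroup, the Feynman-Kac formula gives $e^{-Et}g\le\mathsf T_tg$. Hence
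\begin{align}\label{eq:ground}
\int_\Omega g^2\de\pi_0>\theta,\qquad g\le e^{\eta t}\,\mathsf T_tg\quad\text{for all }t>0 .
\end{align}

\emph{Step 3: a pointwise bound.} Let $F=\sum_{k\ge1}2^{-k}\,\mathsf T_{k/\eta}(g^2)$. Since $\pi_0$ is invariant for $\mathsf T_t$, we have $\pi_0(F)=1$. Fix $y,z\in\R^d$, and put $u=\sqrt\eta\,|y-z|$ and $k=\lfloor u\rfloor+1$. By \eqref{eq:ground} and (F3) at time $k/\eta$,
\begin{align}\label{eq:pointwise}
g(y)^2\le(2e^2)^k\,e^{u^2/(2k)}F(z)\le e^{3+4u}F(z).
\end{align}
Let $G=\{F\le4/\omega\}$. By \eqref{eq:omega}, $\int_{\Omega^c}F\de\nu\le1/\omega$, so $\nu(\Omega^c\setminus G)\le1/4$ by Markov's inequality. With \eqref{eq:small} this gives $\nu(G)\ge1/2$. Taking the infimum over $z\in G$ in \eqref{eq:pointwise}, we get
\begin{align}\label{eq:gw}
g^2\le\frac{4e^3}{\omega}\,w,\qquad w(y)=\exp\big(4\sqrt\eta\,\dist(y,G)\big).
\end{align}

\emph{Step 4: the contradiction.} Let $w_n=\min(w,n)$. The function $w_n-1$ vanishes on $G$, so $\nu(w_n-1)^2\le\frac12\nu((w_n-1)^2)$ by the Cauchy-Schwarz inequality. By (F1) and \eqref{eq:kkt},
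\[
\nu\big((w_n-1)^2\big)\le2\Var_\nu(w_n)\le32\,\kls\,s\,\eta\;\nu(w_n^2)=\tfrac14\nu(w_n^2).
\]
Thus $\|w_n\|_{L^2(\nu)}\le1+\frac12\|w_n\|_{L^2(\nu)}$, and letting $n\to\infty$ gives $\|w\|_{L^2(\nu)}\le2$. Now \eqref{eq:ground}, \eqref{eq:omega}, \eqref{eq:gw} and \eqref{eq:small} yield
\[
\theta<\omega\int_\Omega g^2\de\nu\le4e^3\int_\Omega w\de\nu\le8e^3\sqrt p=\theta .
\]
This contradiction proves \eqref{eq:escape0}.
\end{proof}

\begin{proof}[Proof in case (b)]
We may assume $L\ge1$. Let $v$ be a unit eigenvector of $S$ for $\ell=\lambda_{\min}(S)$, and take $P=vv^\top/\ell$. With $z=\la v,x-m\ra$ and $\rho=32\sqrt\ell$, we have $\Omega=\{|z|\le\rho\}$. Put $R=384\rho$, and choose $\delta$ so small that $\ell<\delta$ implies $LR\le1/8$.

Fix a line parallel to $v$, parametrized by $z$, and let $w(z)$ be the restriction of $e^{-U}$ to it. On $[-2R,2R]$, the function $\ln w$ differs from an affine function by at most $2LR^2+2LR\le1/2$. After reversing the line if necessary, this affine function is non-decreasing. Then $w(z)\le e\,w(z')$ for $-2R\le z\le z'\le2R$. For $|z|\le\rho$ and $0\le u\le R$,
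\[
f(z)^2\le2f(z+u)^2+2R\int_z^{z+R}f'(z')^2\de z'.
\]
Multiply by $w(z)$, average over $u$ and integrate over $z$. Since $4e<12$, we obtain
\[
\int_{-\rho}^{\rho}f^2w\de z\le\frac{12\rho}{R}\int_\R f^2w\de z+12\rho R\int_\R(f')^2w\de z .
\]
Now integrate over all such lines and use $\ell\la v,\nabla f\ra^2\le\la\nabla f,S\nabla f\ra$. This gives \eqref{eq:escape} with $K_0=12\cdot384\cdot32^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:self}}

\begin{proof}
Let $\nu=f^2\pi$ and $S=\Sigma(\nu)$. Since $\nu$ has a density, $S\succ0$. If $\lambda_{\min}(S)\ge\delta$, then $\cE_S(f)\ge\delta\lp\Var_\pi(f)$. Otherwise, apply Lemma~\ref{lem:escape} with $m=\M(\nu)$. Markov's inequality gives $\nu(\Omega^c)\le\trace(PS)/32^2=32^{-2}$. So \eqref{eq:escape} yields $K_0\cE_S(f)\ge1/2\ge\Var_\pi(f)/2$. We may take $K=\max\{2K_0,1/(\delta\lp)\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mf}}

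We need two more lemmas. The first records the usual dissipation relations at our level of regularity.

\begin{lemma}\label{lem:diss}
Let Assumption~\ref{ass} hold. Every solution of \eqref{eq:mf} with $H_0<\infty$ has $\Sigma_t\succ0$ and $\mu_t=h_t\pi$ for all $t$. The distance $\|\mu_t-\pi\|_{\mathrm{TV}}$ is non-increasing, and
\begin{align}\label{eq:diss}
H_t+\int_s^tD_r\de r\le H_s\quad(s\le t),\qquad\text{where }D_r=4\cE_{\Sigma_r}\big(\sqrt{h_r}\big).
\end{align}
If $\chi_0^2<\infty$, then a solution exists, it is unique in law, and $\chi_t^2$ is absolutely continuous with derivative $-2\cE_{\Sigma_t}(h_t)$.
\end{lemma}

\begin{proof}
First replace $\Sigma_t$ in \eqref{eq:mf} by a given continuous path $S_t\succ0$, $t\in[0,T]$. By Girsanov's theorem, this linear equation has a weak solution up to explosion, unique in law. Let $h_0\in L^2(\pi)$. The density, with respect to $\pi$, of the process killed on leaving the ball of radius $n$ solves the forward equation with Dirichlet conditions. These densities increase with $n$, and the energy estimate bounds them in $L^2(0,T;H^1(\pi))$. Their limit is therefore the unique variational solution \cite[Chapter~3]{LM72} of
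\begin{align}\label{eq:weak}
\frac{\de}{\de t}\pi(\phi h_t)=-\int\la\nabla\phi,S_t\nabla h_t\ra\de\pi,\qquad\phi\in H^1(\pi).
\end{align}
Since $1\in H^1(\pi)$, there is no explosion and $\pi$ is invariant. Thus $h_0\mapsto h_t$ extends to a positive contraction of $L^1(\pi)$ that fixes constants. This gives the statement on total variation. The statement on $\chi_t^2$ is the energy identity for \eqref{eq:weak}.

If $h_0$ is bounded above and away from zero, the chain rule gives \eqref{eq:diss} with equality. For general $h_0$, apply this to $\min(h_0,k)+1/k$ and let $k\to\infty$. The solutions converge in $L^1(\pi)$, and entropy and dissipation are lower semicontinuous. This proves \eqref{eq:diss} for $s=0$, and restarting at time $s$ proves it in general.

All of this applies to a solution of \eqref{eq:mf} before the first time $T$ at which $\Sigma_T$ is singular. If $T$ were finite, lower semicontinuity would give $H_T\le H_0$. Then $\mu_T$ would have a density, which is impossible.

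It remains to prove existence and uniqueness when $h_0\in L^2(\pi)$. The probability densities $h$ with $\pi(h^2)\le\pi(h_0^2)$ form a weakly compact subset of $L^2(\pi)$, preserved by \eqref{eq:weak}. As $\lp>0$, the measure $\pi$ has fourth moments. So $h\mapsto\Sigma(h\pi)$ is weakly continuous, Lipschitz and positive definite on this set. Its values therefore lie between $aI_d$ and $a^{-1}I_d$ for some $a>0$. For continuous paths $S,S'$ with these bounds, the solutions of \eqref{eq:weak} satisfy the energy estimates
\[
\int_0^T\pi(|\nabla h^S_t|^2)\de t\le\frac{\pi(h_0^2)}{2a},\qquad
\pi\big((h^S_t-h^{S'}_t)^2\big)\le\frac1{2a}\int_0^t|S_r-S'_r|^2\,\pi(|\nabla h^S_r|^2)\de r .
\]
By the first estimate and \eqref{eq:weak} for polynomials $\phi$ of degree at most two, the paths $t\mapsto\Sigma(h_t^S\pi)$ are uniformly $\frac12$-H\"older. By the second, they depend continuously on $S$. Schauder's theorem gives a fixed point. The second estimate and Gr\"onwall's lemma show that it is unique.
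\end{proof}

The second lemma is a Hellinger version of a $\chi^2$ estimate in \cite[Section~4.2]{TC26b}, and uses the same test functions. For $|v|=1$ and $b\in\R$, the Poincar\'e inequality shows that
\begin{align}\label{eq:u}
u(x)=\frac{\la v,x\ra-b}{\sqrt{1+b^2}}\qquad\text{satisfies}\qquad\pi(u^2)=1,\quad\Var_\pi(u^2)\le\frac4{\lp}.
\end{align}

\begin{lemma}\label{lem:cov}
If $f\ge0$ and $\nu=f^2\pi\in\mathcal P_2(\R^d)$, then $1-\lambda_{\min}(\Sigma(\nu))\le6\sqrt{\Var_\pi(f)/\lp}$.
\end{lemma}

\begin{proof}
In \eqref{eq:u}, let $v$ be an eigenvector for $\ell=\lambda_{\min}(\Sigma(\nu))$ and let $b=\la v,\M(\nu)\ra$. Then $\pi(u^2f^2)\le\ell$. Also $\pi(f)=\sqrt{1-\Var_\pi(f)}$. Applying the Cauchy-Schwarz inequality twice,
\[
\sqrt\ell\ge\pi(u^2f)\ge\pi(f)-2\sqrt{\Var_\pi(f)/\lp}\ge1-3\sqrt{\Var_\pi(f)/\lp}.
\]
Finally, $1-\ell\le2(1-\sqrt\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mf}]
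By the Cauchy-Schwarz inequality and Theorem~\ref{thm:self},
\[
\|\mu_t-\pi\|_{\mathrm{TV}}^2\le1-\pi\big(\sqrt{h_t}\big)^2=\Var_\pi\big(\sqrt{h_t}\big)\le KD_t/4
\]
for almost every $t$. The left side is non-increasing and $\int_0^\infty D_t\de t\le H_0$. This proves \eqref{eq:mfTV}.

Put $a_t=(1-\lambda_{\min}(\Sigma_t))_+$ and $\tau=\int_0^\infty a_t\de t$. By Lemma~\ref{lem:diss}, $H_t$ is non-increasing, and almost everywhere
\begin{align}\label{eq:odes}
-\dot H_t\ge D_t\ge2\ls(1-a_t)H_t,\qquad-\frac{\de}{\de t}\chi_t^2\ge2\lp(1-a_t)\chi_t^2 .
\end{align}
Hence $H_t\le H_0e^{-2\ls(t-\tau)}$ and $\chi_t^2\le\chi_0^2e^{-2\lp(t-\tau)}$, and it remains to bound $\tau$. Lemma~\ref{lem:cov} and Theorem~\ref{thm:self} give
\[
a_t^2\le K_1D_t,\qquad K_1=9K/\lp .
\]
When $a_t\ge1/2$ we have $a_t\le2K_1D_t$, so these times contribute at most $2K_1H_0$ to $\tau$.

For \eqref{eq:mfH} we may assume $\ls>0$. If $H_t=0$, then $a_t=0$. If $H_t>0$ and $a_t<1/2$, then $D_t\ge\ls H_t$, and so
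\[
a_t\le\sqrt{K_1D_t}\le\sqrt{\frac{K_1}{\ls}}\,\frac{-\dot H_t}{\sqrt{H_t}} .
\]
Integrating,
\[
\tau\le2K_1H_0+2\sqrt{K_1H_0/\ls}\le4K_1H_0+\frac1{2\ls},
\]
which gives \eqref{eq:mfH}.

For \eqref{eq:mfchi}, let $\sigma(t)$ be the Lebesgue measure of $\{r\le t:a_r<1/2\}$. By \eqref{eq:odes}, $\chi_t^2\le\chi_0^2e^{-\lp\sigma(t)}$. Since $\Var_\pi(\sqrt{h_t})\le\chi_t^2$, Lemma~\ref{lem:cov} shows that, when $a_t<1/2$,
\[
a_t\le\tfrac12\min\big\{1,Me^{-\lp\sigma(t)/2}\big\},\qquad M=12\sqrt{(1+\chi_0^2)/\lp}.
\]
Integrating with respect to $\de\sigma(t)$, we get $\tau\le2K_1H_0+(1+\ln M)/\lp$. As $H_0\le\ln(1+\chi_0^2)$, this gives \eqref{eq:mfchi}.
\end{proof}

\section{Particle approximation and convergence uniformly in the number of particles}\label{sec:part}

For $x=(x_1,\dots,x_N)\in(\R^d)^N$, let $\M^N(x)$ and $\Sigma^N(x)$ be the mean and covariance of the empirical measure $\frac1N\sum_i\delta_{x_i}$. We consider the system of \cite{NR19,GINR20},
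\begin{align}\label{eq:ips}
\de X^i=-\Sigma^N(X)\nabla U(X^i)\de t+\frac{d+1}N\big(X^i-\M^N(X)\big)\de t+\sqrt{2\Sigma^N(X)}\de W^i,
\end{align}
where $W^1,\dots,W^N$ are independent Brownian motions. Only the law matters below, so the square root may be replaced by the rectangular factor used in \cite{GINR20,RS25}.

Let $\Pi=\pi^{\otimes N}$. We write $\|\cdot\|_p$ for the norm of $L^p(\Pi)$, and drop the index when $p=2$. Put
\[
\ell(x)=\lambda_{\min}(\Sigma^N(x)),\qquad\Gamma(f)=\sum_{i=1}^N\la\nabla_if,\Sigma^N\nabla_if\ra,\qquad\cE^N(f)=\int\Gamma(f)\de\Pi .
\]
For $N>d$, the open set $\cO=\{\ell>0\}$ has full measure. Let $\cF$ be the closure of $C_c^\infty(\cO)$ for the norm $(\|f\|^2+\cE^N(f))^{1/2}$. The second drift term in \eqref{eq:ips} equals $\nabla_i\cdot\Sigma^N$, so $\cE^N$ is the Dirichlet form of \eqref{eq:ips}.

The function $\ell$ is locally Lipschitz. Where it is differentiable, $\nabla_i\ell=\frac2N\la v,x_i-\M^N\ra v$ for a unit eigenvector $v$ with eigenvalue $\ell$. Therefore
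\begin{align}\label{eq:gammal}
\Gamma(\ln\ell)=4/N\qquad\text{almost everywhere.}
\end{align}
Also $\Gamma(\ln(1+|x|^2))\le4/N$. So $\varrho=|\ln\ell|+\ln(1+|x|^2)$ has bounded $\Gamma(\varrho)$ and compact sublevel sets in $\cO$. The functions $(1-\varrho/n)_+$ then show that $1\in\cF$.

We can now argue as for \eqref{eq:weak}, killing the process outside compact subsets of $\cO$. If the initial law is $h_0\Pi$ with $h_0\in L^2(\Pi)$, the weak solution of \eqref{eq:ips} never leaves $\cO$. Its law is $\mu_t^N=h_t\Pi$, where $h\in L^2_{\mathrm{loc}}([0,\infty);\cF)$ solves
\begin{align}\label{eq:weakN}
\frac{\de}{\de t}\Pi(\phi h_t)=-\cE^N(\phi,h_t),\qquad\phi\in\cF .
\end{align}
We measure the initial error per particle by
\[
r_0=\frac1N\ln\big(1+\chi^2(\mu_0^N\,|\,\Pi)\big).
\]
For independent particles with law $\mu_0$, this equals $\ln(1+\chi^2(\mu_0\,|\,\pi))$ for every $N$. In that case $\frac1N\h(\mu_t^N\,|\,\Pi)$ bounds the relative entropy of each particle with respect to $\pi$. Our second main result is the following.

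\begin{theorem}\label{thm:part}
Let Assumption~\ref{ass} hold and let $\varepsilon\in(0,1/2]$. There is a constant $C$, depending only on $\varepsilon$ and structural constants, such that for all $N\ge Cd$
\begin{align}\label{eq:gap}
\cE^N(f)\ge(1-\varepsilon)\lp\Var_\Pi(f),\qquad f\in\cF .
\end{align}
Moreover, if $r_0<\infty$, then for all $t\ge0$
\begin{align}
\chi^2(\mu_t^N\,|\,\Pi)&\le\chi^2(\mu_0^N\,|\,\Pi)\,e^{-2(1-\varepsilon)\lp t},\label{eq:partchi}\\
\frac1N\h(\mu_t^N\,|\,\Pi)&\le r_0\exp\big(-2(1-\varepsilon)\ls(t-Cr_0)\big).\label{eq:partH}
\end{align}
\end{theorem}

\begin{corollary}
There is an absolute constant $C$ such that, for every $d$, every convex $U$ and every $N\ge Cd$, the spectral gap of \eqref{eq:ips} lies between $1/(2\kls)$ and $1$.
\end{corollary}
\begin{proof}
For the lower bound, take $\varepsilon=1/2$ in \eqref{eq:gap} and use (F1). For the upper bound, the function $\la v,x_1\ra$ with $|v|=1$ has variance $1$ and energy $1-1/N$.
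\end{proof}

\begin{remark}[Optimality]
Test functions $\phi(x_1)$ with $\phi\in C_c^\infty(\R^d)$ show that the upper limit of the gap as $N\to\infty$ is at most $\lp$. By \eqref{eq:gap}, the gap thus converges to $\lp$. The condition $N\ge Cd$ is optimal up to the constant, because $N\le d$ particles never leave their initial affine hull.
\end{remark}

The particle systems of \cite{Vae24,RS25} omit the second drift term in \eqref{eq:ips}. They do not preserve $\Pi$, but the resulting bias is small uniformly in time.

\begin{corollary}\label{cor:uncorr}
Let Assumption~\ref{ass} hold with $\ls>0$, and omit the second drift term in \eqref{eq:ips}. With a constant $C$ of the same kind as in Theorem~\ref{thm:part}, the bound \eqref{eq:partH} holds for all $N\ge Cd^{3/2}$ after adding $Cd^3/(\ls N^2)$ to its right side.
\end{corollary}

The proofs depend on the following lemma, by which the ensemble leaves the region of deficient covariance at a rate proportional to $N$.

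\begin{lemma}\label{lem:hardy}
Let Assumption~\ref{ass} hold and let $\gamma\in(0,1/2)$. There are $c,C>0$, depending only on $\gamma$ and structural constants, such that for $N\ge Cd$
\[
\cE^N(f)\ge cN\|f\|^2
\]
for every Lipschitz $f$ with compact support in $\cO$ that vanishes on $\{\ell\ge1-\gamma\}$.
\end{lemma}

We separate regions of configuration space by the IMS localization formula \cite[Section~3.1]{CFKS87}. Given $0<\ell_1<\ell_2$, let $\alpha$ be the continuous function of $\ln\ell$ that is a right angle for $\ell\le\ell_1$, zero for $\ell\ge\ell_2$, and affine in between. The \emph{splitting of $f$ at $(\ell_1,\ell_2)$} is the pair $f^\sharp=f\cos\alpha$, $f^\flat=f\sin\alpha$. Thus $f^\sharp$ vanishes on $\{\ell\le\ell_1\}$ and $f^\flat$ vanishes on $\{\ell\ge\ell_2\}$. The identity $\Gamma(f^\sharp)+\Gamma(f^\flat)=\Gamma(f)+f^2\Gamma(\alpha)$ and \eqref{eq:gammal} give
\begin{align}\label{eq:ims}
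\|f^\sharp\|^2+\|f^\flat\|^2=\|f\|^2,\qquad\cE^N(f^\sharp)+\cE^N(f^\flat)\le\cE^N(f)+\frac{10\|f\|^2}{N\ln^2(\ell_2/\ell_1)}.
\end{align}

\subsection{Proof of Lemma~\ref{lem:hardy}}

We divide the particles at random into two groups. One group selects a test set, and we apply a one-particle inequality to each member of the other group. The two groups are compared by the symmetrization argument of Vapnik and Chervonenkis \cite{VC71}. Slabs are used in a related way in \cite{KM15} to bound sample covariance matrices from below.

\begin{proof}
Let $\mathcal T$ be the family of sets $\{y:|\la v,y\ra-b|>z\}$ with $v\in\R^d$, $b\in\R$ and $z\ge0$. It contains $\R^d$. For $J\subset\{1,\dots,N\}$, let $n_J(T)$ be the number of $i\in J$ with $x_i\in T$. Put $\zeta=\gamma^2\lp/48\le1/16$. Let $B_J$ be the set of configurations $x$ such that
\[
|n_J(T)-n_{J^c}(T)|\le\zeta N\qquad\text{for all }T\in\mathcal T .
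\]
Taking $T=\R^d$ shows that $B_J$ is empty unless $|J|,|J^c|\ge N/4$.

Each $T\in\mathcal T$ is a union of two half-spaces, and half-spaces have Vapnik-Chervonenkis dimension $d+1$. By the Sauer-Shelah lemma, for fixed $x$ there are at most $(eN/(d+1))^{2(d+1)}$ sets of the form $\{i:x_i\in T\}$. Let $J$ be a uniformly random subset. Hoeffding's inequality gives, for every $x$,
\begin{align}\label{eq:vc}
\mathbb P(x\notin B_J)\le2\Big(\frac{eN}{d+1}\Big)^{2(d+1)}e^{-\zeta^2N/2}\le\frac\zeta4,
\end{align}
provided $N\ge Cd$ with $C$ large in terms of $\zeta$. We also take $C\ge8$.

\emph{Step 1: very small covariance.} We claim that
\begin{align}\label{eq:step1}
\cE^N(f)\ge\frac{N}{128K_0}\|f\|^2\qquad\text{if $f$ vanishes on }\{\ell\ge\delta/4\}.
\end{align}
Fix $J$ with $|J|\ge N/4$ and fix $x_J=(x_i)_{i\in J}$. Let $m$ and $S$ be the empirical mean and covariance of $x_J$. Since $|J|>d$, we have $S\succ0$ for almost every $x_J$. Wherever the other particles are, $\Sigma^N(x)\succeq\frac{|J|}NS\succeq S/4$. So if $\lambda_{\min}(S)\ge\delta$, then $f(x_J,\cdot)=0$. Otherwise, let $P$ and $\Omega$ be given by Lemma~\ref{lem:escape}. Apply \eqref{eq:escape} in each variable $x_j$ with $j\notin J$, and add. This gives
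\begin{align}\label{eq:cond}
\int n_{J^c}(\Omega)f^2\le\frac N{32}\int f^2+4K_0\int\Gamma(f),
\end{align}
where the integrals are over $x_{J^c}$, with respect to the product of copies of $\pi$.

We show that $n_{J^c}(\Omega)\ge N/8$ for $x\in B_J$. Let $\xi\sim\mathcal N(0,P)$ and $T_\xi=\{y:|\la\xi,y-m\ra|>8\}$. By Markov's inequality, $\E\,n_J(T_\xi)\le|J|\trace(PS)/64\le N/64$. If $x_j\notin\Omega$, then $\la\xi,x_j-m\ra$ is Gaussian with standard deviation above $32$. Its density is below $1/64$, so $x_j\in T_\xi$ with probability at least $3/4$. For $x\in B_J$ we get
\[
\tfrac34\,n_{J^c}(\Omega^c)\le\E\,n_{J^c}(T_\xi)\le\frac N{64}+\frac N{16}.
\]
Thus $n_{J^c}(\Omega^c)\le N/8$, and $n_{J^c}(\Omega)\ge N/4-N/8=N/8$.

We may therefore replace $n_{J^c}(\Omega)$ in \eqref{eq:cond} by $\frac N8\one_{B_J}$. The result no longer involves the choice of $P$, and we integrate it over $x_J$:
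\[
\frac N8\int_{B_J}f^2\de\Pi\le\frac N{32}\|f\|^2+4K_0\,\cE^N(f).
\]
This is trivially true for $|J|<N/4$ as well. By \eqref{eq:vc}, the average of the left side over $J$ is at least $\frac N{16}\|f\|^2$. This proves \eqref{eq:step1}.

\emph{Step 2: moderately small covariance.} We claim that
\begin{align}\label{eq:step2}
\|\nabla f\|^2\ge\frac{\lp\zeta^2N}{16}\|f\|^2\qquad\text{if $f$ vanishes on }\{\ell\ge1-\gamma\}.
\end{align}
Write $\Delta_J(T)=|J|\pi(T)-n_J(T)$. Suppose that $\ell(x)<1-\gamma$. Then some $u$ of the form \eqref{eq:u} has $\frac1N\sum_iu(x_i)^2\le1-\gamma$. Let $M=3/(\gamma\lp)$. Since $\pi(u^4)\le5/\lp$ and $(u^2-M)_+\le u^4/(4M)$, we have $\pi(\min(u^2,M))\ge1-\gamma/2$. With $T_z=\{u^2>z\}\in\mathcal T$, it follows that
\[
\int_0^M\big(\Delta_J(T_z)+\Delta_{J^c}(T_z)\big)\de z\ge\frac{\gamma N}2=8\zeta NM .
\]
So $\Delta_J(T)+\Delta_{J^c}(T)\ge8\zeta N$ for some $T\in\mathcal T$. If also $x\in B_J$, then $|\Delta_J-\Delta_{J^c}|\le2\zeta N$ on $\mathcal T$, and this $T$ has $\Delta_J(T)\ge3\zeta N$.

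Now fix $J$ and $x_J$. Choose $T^*\in\mathcal T$ with $\Delta_J(T^*)\ge3\zeta N$ if there is one, and $T^*=\R^d$ otherwise. This choice depends only on $x_J$. By the preceding paragraph, wherever $f(x)\ne0$,
\begin{align}\label{eq:witness}
\Delta_{J^c}(T^*)\ge N\big(\zeta\one_{B_J}-\one_{B_J^c}\big).
\end{align}
The function $w=\pi(T^*)-\one_{T^*}$ has $\pi(w)=0$ and $|w|\le1$. For $\phi\in H^1(\pi)$, therefore,
\[
\pi(w\phi^2)=\pi\big(w(\phi^2-\pi(\phi)^2)\big)\le2\sqrt{\pi(\phi^2)\Var_\pi(\phi)}\le\frac\zeta4\pi(\phi^2)+\frac4{\zeta\lp}\pi(|\nabla\phi|^2).
\]
Apply this in each variable $x_j$ with $j\notin J$ and add, noting that $\sum_{j\notin J}w(x_j)=\Delta_{J^c}(T^*)$. Then use \eqref{eq:witness} and integrate over $x_J$:
\[
N\int\big(\zeta\one_{B_J}-\one_{B_J^c}\big)f^2\de\Pi\le\frac{\zeta N}4\|f\|^2+\frac4{\zeta\lp}\|\nabla f\|^2 .
\]
By \eqref{eq:vc}, the average of the left side over $J$ is at least $\frac{\zeta N}2\|f\|^2$. This proves \eqref{eq:step2}.

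\emph{Step 3: conclusion.} Split $f$ at $(\delta/8,\delta/4)$. Then \eqref{eq:step1} applies to $f^\flat$, \eqref{eq:step2} applies to $f^\sharp$, and $\cE^N(f^\sharp)\ge\frac\delta8\|\nabla f^\sharp\|^2$. Let $c=\frac1{256}\min\{1/K_0,\delta\lp\zeta^2\}$. By \eqref{eq:ims},
\[
\cE^N(f)\ge\Big(2cN-\frac{21}N\Big)\|f\|^2,
\]
which is at least $cN\|f\|^2$ when $C$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:part}}

For \eqref{eq:partH} we follow a R\'enyi divergence of order close to one. R\'enyi divergences along the ordinary Langevin diffusion are analyzed in this way in \cite{VW19}.

\begin{proof}
Let $\gamma=\varepsilon/7\le1/14$, and let $c$ be given by Lemma~\ref{lem:hardy}. We take $N\ge Cd$ with $C$ so large that the lemma applies and
\begin{align}\label{eq:Nlarge}
cN\ge\gamma^{-2},\qquad\frac{10}{\gamma^2N}\le\frac{\gamma^2\lp}4 .
\end{align}
All splittings in this proof are at $(1-2\gamma,1-\gamma)$, so $\ln(\ell_2/\ell_1)\ge\gamma$. By \eqref{eq:ims} and Lemma~\ref{lem:hardy},
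\begin{align}\label{eq:master}
(1-2\gamma)\|\nabla f^\sharp\|^2+cN\|f^\flat\|^2\le\cE^N(f)+\frac{\gamma^2\lp}4\|f\|^2 .
\end{align}
This holds for $f\in C_c^\infty(\cO)$, and by density for all $f\in\cF$, with $f^\sharp\in H^1(\Pi)$.

\emph{Step 1: the spectral gap.} Taking $f=1$ in \eqref{eq:master} gives $\|\sin\alpha\|^2\le\gamma$. Let $\Pi(f)=0$. Since $0\le1-\cos\alpha\le\sin\alpha$,
\[
\Pi(f^\sharp)^2=\Pi\big(f(1-\cos\alpha)\big)^2\le\gamma\|f\|^2 .
\]
The Poincar\'e inequality for $\Pi$ gives $\|\nabla f^\sharp\|^2\ge\lp(\|f^\sharp\|^2-\gamma\|f\|^2)$. Inserting this in \eqref{eq:master} and using $cN\ge\lp$, we get $\cE^N(f)\ge(1-4\gamma)\lp\|f\|^2$. This proves \eqref{eq:gap}. The energy identity for \eqref{eq:weakN} then gives \eqref{eq:partchi}.

\emph{Step 2: an inequality of log-Sobolev type.} Let $q=1+\gamma$ and $p=2/q$. For non-zero $g\in H^1(\Pi)$,
\begin{align}\label{eq:jensen}
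\frac{\ls}{\gamma}\|g\|^2\ln\frac{\|g\|^2}{\|g\|_p^2}\le\ls\Ent_\Pi(g^2)\le2\|\nabla g\|^2 .
\end{align}
The first bound is Jensen's inequality for $\ln|g|^{p-2}$ under the probability measure $g^2\Pi/\|g\|^2$. The second is the log-Sobolev inequality for $\Pi$.

Let $f\in\cF$ with $\|f\|=1$, and define $R\ge0$ by $\|f\|_p^2=e^{-\gamma R}$. We claim that
\begin{align}\label{eq:nash}
2\cE^N(f)\ge(1-5\gamma)\min\{\ls R,\,cN\}.
\end{align}

Suppose first that $R\ge1$. Then $\Var_\Pi(f)\ge1-\|f\|_p^2\ge\gamma/2$, so $\cE^N(f)\ge\gamma\lp/4$ by Step~1. The right side of \eqref{eq:master} is thus at most $(1+\gamma)\cE^N(f)$. Let $\vartheta=\|f^\sharp\|^2$. Since $\|f^\sharp\|_p\le\|f\|_p$ and $\vartheta\ln\vartheta\ge\vartheta-1$, \eqref{eq:jensen} gives
\[
2\|\nabla f^\sharp\|^2\ge\vartheta\ls R-(1-\vartheta)/\gamma .
\]
As $\|f^\flat\|^2=1-\vartheta$ and $cN\ge1/\gamma$, we obtain
\[
2(1+\gamma)\cE^N(f)\ge(1-2\gamma)\vartheta\ls R+(1-\vartheta)cN,
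\]
which implies \eqref{eq:nash}.

Suppose now that $R<1$. Let $g=f-\Pi(f)$ and $\tilde f=\Pi(f)+g^\sharp$, so that $|f-\tilde f|\le|g^\flat|$. Applying \eqref{eq:master} and Step~1 to $g$,
\begin{align}\label{eq:tilde}
(1-2\gamma)\|\nabla\tilde f\|^2+cN\|f-\tilde f\|^2\le(1+\gamma)\cE^N(f).
\end{align}
Put $\Phi(\phi)=\|\phi\|^2-\|\phi\|_p^2\ge0$. By \eqref{eq:jensen} and $\ln z\ge1-1/z$, we have $\ls\Phi(\tilde f)\le2\gamma\|\nabla\tilde f\|^2$. Define $w$ by $\tilde f=(1-\gamma)f+\gamma w$. Expanding $\|\tilde f\|^2$ and using the convexity of $\|\cdot\|_p^2$,
\[
\Phi(\tilde f)\ge(1-\gamma)\Phi(f)+\gamma\Phi(w)-\gamma(1-\gamma)\|f-w\|^2\ge(1-\gamma)\Big(\Phi(f)-\frac{\|f-\tilde f\|^2}\gamma\Big).
\]
Together with \eqref{eq:tilde} and \eqref{eq:Nlarge}, this gives
\[
\frac{\ls}{\gamma}\Phi(f)\le\frac{2\|\nabla\tilde f\|^2}{1-\gamma}+\frac{\|f-\tilde f\|^2}{\gamma^2}\le\frac{2(1+\gamma)}{(1-\gamma)(1-2\gamma)}\,\cE^N(f).
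\]
Since $\Phi(f)=1-e^{-\gamma R}\ge(1-\gamma)\gamma R$, \eqref{eq:nash} follows in this case too.

\emph{Step 3: decay of the entropy.} For $\sigma\in(0,1)$ let
\[
\tilde h_t=(1-\sigma)h_t+\sigma,\qquad R_t=\frac1\gamma\ln\Pi(\tilde h_t^q),\qquad f_t=\frac{\tilde h_t^{q/2}}{\|\tilde h_t^{q/2}\|}.
\]
Then $f_t\in\cF$ for almost every $t$, and $\|f_t\|_p^2=e^{-\gamma R_t}$. Since $z\mapsto z^q$ has bounded second derivative on $[\sigma,\infty)$, the chain rule applies to \eqref{eq:weakN}. With \eqref{eq:nash} it gives
\begin{align}\label{eq:renyi}
\dot R_t=-\frac4q\,\cE^N(f_t)\le-2(1-\varepsilon)\min\{\ls R_t,\,cN\}.
\end{align}
R\'enyi divergences increase with their order, so $\h(\tilde h_t\Pi\,|\,\Pi)\le R_t$ and $R_0\le\ln\|\tilde h_0\|^2\le Nr_0$. While $\ls R_t>cN$ we have $\dot R_t\le-cN$, so this lasts for a time of at most $r_0/c$. Afterwards $R_t$ decays at rate $2(1-\varepsilon)\ls$. Thus
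\[
R_t\le Nr_0\exp\big(-2(1-\varepsilon)\ls(t-r_0/c)\big).
\]
Letting $\sigma\to0$ proves \eqref{eq:partH}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:uncorr}}

\begin{proof}
We keep the notation of the previous proof. The omitted drift $\psi_i=\frac{d+1}N(x_i-\M^N)$ satisfies
\[
\sum_{i=1}^N\la\psi_i,(\Sigma^N)^{-1}\psi_i\ra=\frac{d(d+1)^2}N=:b_N,\qquad\text{so that}\qquad\la\psi,\nabla\phi\ra^2\le b_N\Gamma(\phi).
\]
Omitting it adds $-\Pi(h_t\la\psi,\nabla\phi\ra)$ to the right side of \eqref{eq:weakN}. This term is at most $\|h_t\|\sqrt{b_N\cE^N(\phi)}$ in absolute value, so the construction of $h_t$ is unaffected. Since $(1-\sigma)h_t\le\tilde h_t$, in place of \eqref{eq:renyi} we get
\begin{align*}
\dot R_t&\le-\frac4q\cE^N(f_t)+2\sqrt{b_N\cE^N(f_t)}\le-\Big(\frac4q-\gamma\Big)\cE^N(f_t)+\frac{b_N}\gamma\\
&\le-2(1-\varepsilon)\min\{\ls R_t,\,cN\}+\frac{b_N}\gamma .
\end{align*}
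If $N\ge Cd^{3/2}$ with $C$ large, then $b_N/\gamma\le cN/2$. Let $a=2(1-\varepsilon)\ls$ and $y_t=R_t-b_N/(a\gamma)$. Then $\dot y_t\le-\min\{ay_t,cN/2\}$, so $y_t\le Nr_0e^{-a(t-2r_0/c)}$ as before. Divide by $N$ and let $\sigma\to0$.
\end{proof}

\begin{thebibliography}{GIHLS20}

\bibitem[AS94]{AS94}
S.~Aida and I.~Shigekawa.
Logarithmic Sobolev inequalities and spectral gaps: perturbation theory.
{\em Journal of Functional Analysis}, 126(2):448--475, 1994.

\bibitem[Aza13]{Aza13}
D.~Azagra.
Global and fine approximation of convex functions.
{\em Proceedings of the London Mathematical Society}, 107(4):799--824, 2013.

\bibitem[BEH$^+$23]{BEHMS23}
M.~Burger, M.~Erbar, F.~Hoffmann, D.~Matthes, and A.~Schlichting.
Covariance-modulated optimal transport and gradient flows.
{\em arXiv:2302.07773}, 2023.

\bibitem[BGL14]{BGL14}
D.~Bakry, I.~Gentil, and M.~Ledoux.
{\em Analysis and Geometry of Markov Diffusion Operators}.
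Springer, 2014.

\bibitem[BK26]{BK26}
K.~Balasubramanian and S.~Kasiviswanathan.
A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures.
{\em arXiv:2610.07728}, 2026.

\bibitem[BKL26]{BKL26}
P.~Bizeul, B.~Klartag, and J.~Lehec.
Presenting a proof of the Kannan-Lov\'asz-Simonovits conjecture.
{\em arXiv:2610.05474}, 2026.

\bibitem[CFKS87]{CFKS87}
H.~L. Cycon, R.~G. Froese, W.~Kirsch, and B.~Simon.
{\em Schr\"odinger Operators, with Application to Quantum Mechanics and Global Geometry}.
Springer, 1987.

\bibitem[Csi75]{Csi75}
I.~Csisz\'ar.
$I$-divergence geometry of probability distributions and minimization problems.
{\em The Annals of Probability}, 3(1):146--158, 1975.

\bibitem[CV21]{CV21}
J.~A. Carrillo and U.~Vaes.
Wasserstein stability estimates for covariance-preconditioned Fokker-Planck equations.
{\em Nonlinearity}, 34(4):2275, 2021.

\bibitem[CW01]{CW01}
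A.~Carbery and J.~Wright.
Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$.
{\em Mathematical Research Letters}, 8(3):233--248, 2001.

\bibitem[DL21]{DL21}
Z.~Ding and Q.~Li.
Ensemble Kalman sampler: mean-field limit and convergence analysis.
{\em SIAM Journal on Mathematical Analysis}, 53(2):1546--1578, 2021.

\bibitem[EF26]{EF26}
I.~Ekren and Q.~Feng.
Langevin versus Kalman-Langevin: Fisher-information decay beyond quadratic targets.
{\em arXiv:2612.03644}, 2026.

\bibitem[GIHLS20]{GIHLS20}
A.~Garbuno-Inigo, F.~Hoffmann, W.~Li, and A.~M. Stuart.
Interacting Langevin diffusions: gradient structure and ensemble Kalman sampler.
{\em SIAM Journal on Applied Dynamical Systems}, 19(1):412--441, 2020.

\bibitem[GINR20]{GINR20}
A.~Garbuno-Inigo, N.~N\"usken, and S.~Reich.
Affine invariant interacting Langevin dynamics for Bayesian inference.
{\em SIAM Journal on Applied Dynamical Systems}, 19(3):1633--1658, 2020.

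\bibitem[Kla23]{Kla23}
B.~Klartag.
Logarithmic bounds for isoperimetry and slices of convex sets.
{\em Ars Inveniendi Analytica}, 2023.

\bibitem[KM15]{KM15}
V.~Koltchinskii and S.~Mendelson.
Bounding the smallest singular value of a random matrix without concentration.
{\em International Mathematics Research Notices}, 2015(23):12991--13008, 2015.

\bibitem[LM72]{LM72}
J.-L. Lions and E.~Magenes.
{\em Non-Homogeneous Boundary Value Problems and Applications I}.
Springer, 1972.

\bibitem[Mil09]{Mil09}
E.~Milman.
On the role of convexity in isoperimetry, spectral gap and concentration.
{\em Inventiones Mathematicae}, 177(1):1--43, 2009.

\bibitem[NR19]{NR19}
N.~N\"usken and S.~Reich.
Note on interacting Langevin diffusions: gradient structure and ensemble Kalman sampler by Garbuno-Inigo, Hoffmann, Li and Stuart.
{\em arXiv:1908.10890}, 2019.

\bibitem[RS25]{RS25}
A.~Ringh and A.~Sharma.
Kalman-Langevin dynamics: exponential convergence, particle approximation and numerical approximation.
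{\em arXiv:2504.18139}, 2025.

\bibitem[TC26a]{TC26a}
H.~Y. Tan and Y.~Chen.
Geometric ergodicity of affine invariant ensemble Langevin and its discrete time variants.
{\em arXiv:2609.03326}, 2026.

\bibitem[TC26b]{TC26b}
H.~Y. Tan and Y.~Chen.
Affine invariant exponential convergence for covariance preconditioned mean-field Langevin.
{\em arXiv:2612.12191}, 2026.

\bibitem[Vae24]{Vae24}
U.~Vaes.
Sharp propagation of chaos for the ensemble Langevin sampler.
{\em Journal of the London Mathematical Society}, 110(5):e13008, 2024.

\bibitem[VC71]{VC71}
V.~N. Vapnik and A.~Ya. Chervonenkis.
On the uniform convergence of relative frequencies of events to their probabilities.
{\em Theory of Probability and Its Applications}, 16(2):264--280, 1971.

\bibitem[VW19]{VW19}
S.~Vempala and A.~Wibisono.
Rapid convergence of the unadjusted Langevin algorithm: isoperimetry suffices.
{\em Advances in Neural Information Processing Systems}, 32, 2019.

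\bibitem[Wan97]{Wan97}
F.-Y. Wang.
Logarithmic Sobolev inequalities on noncompact Riemannian manifolds.
{\em Probability Theory and Related Fields}, 109(3):417--424, 1997.

\end{thebibliography}
\end{document}
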